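# An Exact Energy-Momentum Tensor for Gravitational Radiation on the Schwarzschild Black Hole

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the spherically symmetric back reaction of gravitational waves of arbitrary wavelength on a Schwarzschild black hole. After an explicit local redefinition of the second-order metric, every component of the effective energy-momentum tensor (EEMT) becomes a gauge-invariant expression in the Regge-Wheeler and Zerilli functions and their first derivatives. The result holds at all radii. It is the tensor of a set of scalar fields, plus a radial pressure fixed by the mass dependence of the potentials. We show that the redefinition can be chosen so that the null, weak and strong energy conditions hold pointwise on and outside the horizon, with no averaging over time or radius. We also show that no local form of the EEMT obeys the dominant energy condition, and that none which obeys the weak condition is traceless.

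## 1 Introduction

The back reaction of gravitational waves is well understood when their wavelength is short. The waves then act through the Isaacson tensor [2], which is gauge invariant, traceless and positive [3]. Positive tensors are also known in a quasi-spherical approximation [4] and in transverse-traceless gauge on flat space [5]. Waves around a black hole can be as long as the curvature radius, and their EEMT then depends on the gauge and has no evident sign. Abramo and Finelli [1] studied its $t$-$r$ component in Regge-Wheeler gauge. They found that it behaves like that of a scalar field at the horizon and at infinity, once certain growing terms are discarded by a wave-packet or WKB argument.

More is known about the energy. The reduced Hamiltonian of the perturbations is that of the Regge-Wheeler and Zerilli fields [6,7], and the fluxes at the horizon and at infinity have gauge-invariant expressions [8]. The second-order equations have been developed in general [9], and their monopole part reduces to quadratures over a quadratic source. The closest work is that of Neuser and Thiemann [10]. In Gullstrand-Painlevé gauge they solve the second-order spherical constraints by a radial integral of the master-field energy density plus explicit boundary terms, and they go on to the lapse, the shift and the apparent horizon. The mass equations below are therefore known in substance. To our knowledge, the whole source, pressures included, has not been reduced to a local gauge-invariant tensor, and its energy conditions at finite wavelength have not been determined.

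This paper does both. The asymptotic statement of [1] about one component becomes an identity for all components, all multipoles and both parities. We then find which of the standard energy conditions the EEMT can be made to obey.

Section 2 defines the EEMT and its ambiguity. Section 3 expands the action about a spherical metric that need not solve the field equations, and Section 4 reduces it to the master functions. Section 5 gives the EEMT and the flux. Section 6 constructs a positive form of the EEMT, and Section 7 proves the two impossibility statements. We conclude in Section 8.

## 2 The general plan

We set $G=c=1$ and use the background $-f\,dv^2+2\,dv\,dr+r^2d\Omega^2$, with $f=1-2M/r$. Write $g=g^{(0)}+\epsilon h+\epsilon^2g^{(2)}$, where $h$ solves the linearized vacuum equations. Averaging the second-order equations over rotations gives

$$G^{(1)}_{\mu\nu}\big[\langle g^{(2)}\rangle\big]=-\big\langle G^{(2)}_{\mu\nu}[h]\big\rangle\equiv 8\pi T^{GW}_{\mu\nu}.\tag{1}$$

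We take $h$ in Regge-Wheeler gauge. Each harmonic is then a finite combination of derivatives of a gauge-invariant master function $\Psi$ [6,8].

If the averaged metric is described by $\langle g^{(2)}\rangle+Q$, with $Q$ spherically symmetric, the source becomes

$$T_{\mu\nu}=T^{GW}_{\mu\nu}+\frac1{8\pi}G^{(1)}_{\mu\nu}[Q].\tag{2}$$

A change of first-order gauge acts in this way, with $Q$ quadratic in first-order quantities (see [1,11]). We call (2) a *local representative* of the EEMT if the components of $Q$ are quadratic forms in finitely many derivatives of the master functions. Their coefficients may depend on $\ell$, but must be independent of $v$ and smooth for $r\ge2M$. All local representatives describe the same spacetime.

A general spherical metric can be written as

$$ds^2=\gamma+r^2d\Omega^2,\qquad \gamma=-FE^2+2E\,dr,\qquad F=1-\frac{2m}{r}.\tag{3}$$

Here $E$ is a one-form on the two-dimensional orbit space, locally $E=e^\psi dv$, and $m$ is the Misner-Sharp mass. The volume form is $\mathrm{vol}=E\wedge dr$. Indices $a,b$ and the derivative $\nabla$ refer to $\gamma$, and $r_a=\nabla_ar$.

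For a source $\epsilon^2T_{\mu\nu}$, let $\tau_{ab}=4\pi r^2T_{ab}$ and $\mathcal P=4\pi r^2T^\theta{}_\theta$. The Einstein equations are

$$\nabla_am=\epsilon^2(\tau_{ab}-\gamma_{ab}\tau^c{}_c)\,r^b,\qquad \partial_r\psi=\epsilon^2\,\frac{\tau_{rr}}r,\qquad \nabla^a\tau_{ab}=\frac{2\mathcal P}{r}\,r_b .\tag{4}$$

The first two determine $\tau_{ab}$, and the third determines $\mathcal P$.

Any $Q$ amounts to a shift of $r$, which does not affect (4) at this order, together with

$$m\to m+\epsilon^2q,\qquad E\to E-\epsilon^2\,i_J\mathrm{vol},\tag{5}$$

for a scalar $q$ and a vector $J$. This adds $\nabla_aq$ to $(\tau_{ab}-\gamma_{ab}\tau^c{}_c)r^b$ and adds $r\,\mathrm{div}J$ to $\tau_{rr}$.

Three comments complete the setup.

First, locality refers to $v$ and $r$. As with the master functions themselves, it does not refer to the angles.

Second, we use real harmonics with $\langle Y^2\rangle=1$ and write

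$$L=\ell(\ell+1),\qquad \mu=L-2,\qquad \nu=\mu+3,\qquad \Lambda=\mu+\frac{6m}{r}.$$

Sums run over both parities and all harmonics with $\ell\ge2$, so $\mu\ge4$. They converge for smooth $h$, because all coefficients grow at most polynomially in $\ell$.

Third, a first-order monopole is absorbed in $M$, and the even dipole is pure gauge. The odd dipole is treated in Section 4.

## 3 The action in the Regge-Wheeler gauge

Nonspherical parts of $g^{(2)}$ do not enter (1). We may therefore take

$$ds^2=\tilde\gamma+\tilde r^2\,\Omega_{ij}(d\theta^i+C^i)(d\theta^j+C^j),$$

where $\tilde\gamma$ has the form (3) at each fixed angle, built from

$$\tilde E=E+\epsilon\sum(\alpha E+\beta\,dr)Y,\qquad \tilde m=m+\epsilon\sum\eta Y,\qquad \tilde r=r+\epsilon\sum\rho Y.\tag{6}$$

The odd modes are $C^i=\epsilon\sum C\,\varepsilon^{ij}\partial_jY$, with $C$ a one-form on the orbit space. Thus $(E,m,r)$ are the angular averages of $(\tilde E,\tilde m,\tilde r)$. They differ from their Schwarzschild values at order $\epsilon^2$, and they determine $\langle g^{(2)}\rangle$ up to local quadratic terms.

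The Einstein tensor of this metric is $O(\epsilon^2)$. A variation of $(E,m,r)$ changes the metric by a spherical tensor plus $O(\epsilon)$. Varying the action with respect to $(E,m,r)$ therefore gives exactly (1) at order $\epsilon^2$, provided that no field equation is imposed on $(E,m,r)$ beforehand.

For $C=0$, the standard 2+2 decomposition of the curvature [12] gives, up to boundary terms,

$$S_{EH}=\frac14\Big\langle\int\widetilde{\mathrm{vol}}\,\Big[\tilde r^2R_{\tilde\gamma}+2(\tilde\nabla\tilde r)^2+2-2\Delta_\Omega\ln\tilde r+\tfrac14\Omega^{ij}\big(\mathrm{tr}K_i\,\mathrm{tr}K_j-\mathrm{tr}K_iK_j\big)\Big]\Big\rangle,\tag{7}$$

where $K_i=\tilde\gamma^{-1}\partial_i\tilde\gamma$. At quadratic order the odd modes decouple from the even ones. They add to the bracket

$$-\tfrac14r^4\,\Omega_{ij}(dC^i)_{ab}(dC^j)^{ab}-r^2\,C_{(i:j)a}\,C^{(i:j)a},$$

where the colon is the derivative on the unit sphere.

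For the metric (3),

$$e^\psi R_\gamma=-\partial_r\big(e^{-\psi}\partial_r(e^{2\psi}F)\big)-2\partial_v\partial_r\psi .$$

Two integrations by parts turn the first three terms of (7) into $\langle\int\tilde E\wedge d\tilde m\rangle$. This is a covariant version of a familiar form of the spherical action [13]. Hence

$$S_{EH}=\int E\wedge dm+\epsilon^2\sum\int\mathcal L\,\mathrm{vol}+O(\epsilon^3).\tag{8}$$

For an odd mode, put $dC=\mathcal F\,\mathrm{vol}$. The vector harmonic has mean square $L$, and its symmetrized derivative has mean square $L\mu/2$. So

$$\mathcal L_o=\frac L8\big(r^4\mathcal F^2-\mu r^2C_aC^a\big).\tag{9}$$

For an even mode, let $(e,n)$ be the frame dual to $(E,dr)$, acting on functions by differentiation. In this frame

$$\delta\gamma_{ee}=-\delta F-2F\alpha+2e\rho,\qquad \delta\gamma_{en}=\alpha+n\rho-F\beta,\qquad \delta\gamma_{nn}=2\beta,$$

with $\delta F=-2\eta/r+2m\rho/r^2$. The relative change of the volume form is $\alpha+n\rho$. The last term of (7) averages to $\tfrac L2(\delta\gamma_{en}^2-\delta\gamma_{ee}\delta\gamma_{nn})$. Collecting terms,

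$$\mathcal L_e=\alpha\,n\eta-\beta\,e\eta+\frac L4\Big[\tfrac12(\alpha+n\rho-F\beta)^2+\beta\,(\delta F+2F\alpha-2e\rho)+\frac{2\rho}{r}(\alpha+n\rho)\Big].\tag{10}$$

## 4 The Regge-Wheeler and Zerilli functions

Write $dE=\chi\,\mathrm{vol}$, so that $\chi=-\partial_r\psi$. The spherical vacuum equations are $\chi=0$ and $dm=0$. We need only the first variation of (8) at a Schwarzschild metric and a solution of the linear equations. We may therefore do the following:

- drop total divergences, which we denote by $\simeq$;
- eliminate or introduce auxiliary fields;
- drop terms quadratic in $dm$.

Terms linear in $\chi$ and $dm$ must be kept. However,

$$\int(q\chi+J\cdot\nabla m)\,\mathrm{vol}$$

is the change of $\int E\wedge dm$ under (5), so such terms are absorbed by that redefinition. The same device is standard in cosmological perturbation theory [14]. Related reductions of the quadratic action appear in [6,15]. Here we must also keep track of $q$ and $J$.

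Let $U=\nabla r=e+Fn$. From $dE=\chi\,\mathrm{vol}$ one has $[n,e]=\chi e$ and $\mathrm{div}\,e=0$. It follows that

$$\mathrm{div}\,n=-\chi,\qquad \mathrm{div}\,U=\frac{2m}{r^2}-\frac{2\,nm}{r}-F\chi,\qquad [n,U]=\chi U+(\mathrm{div}\,U)\,n.\tag{11}$$

A prime denotes $\partial_r$ at fixed $m$.

### Even parity

Define

$$Z=\eta+\tfrac L2\rho,\qquad \sigma=\alpha-n\rho+F\beta,\qquad p=nZ,\qquad w=UZ.$$

Then (10) reads

$$\mathcal L_e=\frac L8\sigma^2+\sigma\Big(p+\frac{L\rho}{2r}\Big)+\Big(p+\frac{L\rho}{r}\Big)n\rho+\beta\Big(\frac{L\Lambda}{4r}\rho-w-\frac{LZ}{2r}\Big).$$

The fields $\sigma,\beta,\rho$ are auxiliary. The $\beta$ equation gives

$$\rho=kw+\frac{2Z}{\Lambda},\qquad k=\frac{4r}{L\Lambda}.\tag{12}$$

Eliminate $\sigma$, and use $2\rho\,n\rho/r\simeq\rho^2(1/r^2+\chi/r)$. This leaves

$$\mathcal L_e\simeq-\frac2Lp^2-\frac{2p\rho}{r}+p\,n\rho+\frac{L\rho^2}{2r}\chi .$$

Now insert (12). By (11), $nw=Up+\chi w+p\,\mathrm{div}U$. Also $kp\,Up\simeq-\tfrac12p^2\,\mathrm{div}(kU)$. Put

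$$c=\Big(\frac2\Lambda\Big)'-\frac4{r\Lambda}=-\frac{2(\Lambda+\mu)}{r\Lambda^2},$$

and use $c\,pZ\simeq\tfrac12(\chi c-nc)Z^2$. We obtain

$$\mathcal L_e\simeq p^2\Big[\frac2\Lambda-\frac2L+\frac k2\,\mathrm{div}U-\frac{Uk}2\Big]+pw\Big[nk+\chi k-\frac{2k}r\Big]+\frac{Z^2}2(\chi c-nc)-\frac{12pZ}{r\Lambda^2}\,nm+\frac{L\rho^2}{2r}\chi .$$

The derivatives needed are

$$k'=\frac{2k}r-\frac{4\mu}{L\Lambda^2},\qquad \partial_mk=-\frac{24}{L\Lambda^2},\qquad c'=\frac{4\mu^2}{r^2\Lambda^3},\qquad \partial_mc=\frac{12(\Lambda+2\mu)}{r^2\Lambda^3}.$$

When $\chi$ and $dm$ vanish, the first bracket equals $2F\mu/(L\Lambda^2)$. Since $(\nabla Z)^2=2pw-Fp^2$, we arrive at

$$\mathcal L_e\simeq-\frac{2\mu}{L\Lambda^2}\Big[(\nabla Z)^2+\frac{L\mu}{r^2\Lambda}Z^2\Big]+q_1\chi+J_1\cdot\nabla m,\tag{13}$$

where

$$q_1=\frac k2(\nabla Z)^2+\frac c2Z^2+\frac{L\rho^2}{2r},\qquad J_1=\frac{12p^2}{L\Lambda^2}\,U-\Big[\frac{4p^2}{L\Lambda}+\frac{6p\rho}{r\Lambda}+\frac{6(\Lambda+2\mu)Z^2}{r^2\Lambda^3}\Big]n .$$

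### Odd parity

Replace $r^4\mathcal F^2$ in (9) by $2\phi\mathcal F-\phi^2/r^4$, with $\phi$ auxiliary. After an integration by parts $C$ is also auxiliary. Eliminating it gives

$$\mathcal L_o\simeq-\frac{L}{8\mu r^2}\Big[(\nabla\phi)^2+\frac{\mu\phi^2}{r^2}\Big],\qquad \phi=r^4\mathcal F.\tag{14}$$

For $\ell=1$, Eq. (9) makes $\phi$ constant and gives the source $\tau_{ab}=-\gamma_{ab}\phi^2/4r^4$. The shift $q=\phi^2/12r^3$ removes this source entirely, so the odd dipole needs no further attention.

### A common form

Define

$$\Psi_e=2\sqrt{\frac\mu L}\,\frac Z\Lambda,\qquad \Psi_o=\frac12\sqrt{\frac L\mu}\,\frac\phi r .$$

Up to sign, these are $\sqrt{L\mu}/4$ times the Zerilli-Moncrief and Cunningham-Price-Moncrief functions of [8], referred to our harmonics.

For functions $A(r,m)$ and $H(r,m)$, set

$$D_a\Psi=\nabla_a\Psi-\frac Ar\Psi\,r_a,\qquad \mathcal L[A,H]=-\tfrac12(D\Psi)^2-\frac{H\Psi^2}{2r^2}.$$

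One integration by parts, with (11), gives

$$\mathcal L[A,H]\simeq-\tfrac12(\nabla\Psi)^2-\tfrac12V\Psi^2+\frac{AF\Psi^2}{2r}\chi+\Psi^2\Big(\frac A{r^2}\,nm-\frac{\partial_mA}{2r}\,Um\Big),\tag{15}$$

where

$$r^2V=H+F(rA'-A+A^2)+A(1-F).\tag{16}$$

Eq. (14) is $\mathcal L[-1,\mu]$. The first term of (13) is

$$\mathcal L\Big[1-\frac\mu\Lambda,\ \frac{L\mu}\Lambda\Big]-\frac{6}{r\Lambda}\Psi\,D\Psi\cdot\nabla m,$$

up to a term quadratic in $dm$. Eq. (16) then gives the Regge-Wheeler and Zerilli potentials, with the Misner-Sharp mass in place of $M$:

$$r^2V_o=L-\frac{6m}r,\qquad r^2V_e=\frac\Lambda3+\frac{2\mu^2\nu}{3\Lambda^2}.\tag{17}$$

The terms to be absorbed, evaluated on the background, are

$$q_o=-\frac{f\Psi^2}{2r},\qquad J_o=-\frac{\Psi^2}{r^2}\,n,\qquad q_e=q_1+\frac{(\Lambda-\mu)f}{2r\Lambda}\Psi^2,\tag{18}$$

$$J_e=J_1-\frac{12}{r\Lambda^2}\sqrt{\frac\mu L}\,\Psi\,\nabla Z+\frac{\Psi^2}{r^2}\Big(\frac{\Lambda-\mu}{\Lambda}\,n-\frac{3\mu}{\Lambda^2}\,U\Big).\tag{19}$$

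They are local, and regular on the future horizon.

## 5 The energy-momentum tensor and the flux

Define the effective metric to be (3) with

$$\hat m=m+\epsilon^2\sum q,\qquad \hat E=E-\epsilon^2\sum i_J\mathrm{vol}=e^{\hat\psi}dv.$$

It agrees with the averaged metric wherever the waves are absent. In these variables the action is that of spherical gravity coupled to the Lagrangians

$$-\tfrac12(\nabla\Psi)^2-\tfrac12V(r,\hat m)\Psi^2 .$$

The potential depends on the metric through $\hat m=\tfrac r2[1-(\nabla r)^2]$. At fixed $r$ we have $\delta\hat m=\tfrac r2r^ar^b\delta\gamma_{ab}$, and this contributes an extra term to the stress tensor. We have shown the following.

**Result I.** *The averaged second-order vacuum equations (1) are equivalent to the equations (4) for the effective metric, with*

$$\tau_{ab}=\sum\Big\{\nabla_a\Psi\nabla_b\Psi-\tfrac12\gamma_{ab}\big[(\nabla\Psi)^2+V\Psi^2\big]+N_0\frac{\Psi^2}{r^2}\,r_ar_b\Big\},\tag{20}$$

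*where $\nabla^2\Psi=V\Psi$ and*

$$N_0=-\frac{r^3}2\frac{\partial V}{\partial M}=\begin{cases}3&\text{(odd)},\\[2pt] 4\mu^2\nu/\Lambda^3-1&\text{(even)}.\end{cases}$$

The tangential pressure is given by Eq. (25) below, with $A=0$ and $B=N_0$.

The last term in (20) is a radial pressure. It is positive for $r>2M$, since $\Lambda\le\nu<2\mu$ there. It carries no Killing energy, so it does not show up in the flux or in the Hamiltonian. It does affect the redshift function $\hat\psi$.

Explicitly, in the coordinates $(v,r)$,

$$\partial_v\hat m=\epsilon^2\sum\Psi_{,v}(\Psi_{,v}+f\Psi_{,r}),\qquad \partial_r\hat m=\frac{\epsilon^2}2\sum\big(f\Psi_{,r}^2+V\Psi^2\big),\qquad \partial_r\hat\psi=\frac{\epsilon^2}r\sum\Big(\Psi_{,r}^2+N_0\frac{\Psi^2}{r^2}\Big).\tag{21}$$

Integrating (21) and undoing (18) and (19) gives the whole monopole back reaction, up to a spherical gauge transformation and a constant change of $M$.

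In static coordinates, with tortoise coordinate $r_*$, the first equation is

$$\partial_t\hat m=\epsilon^2\sum\partial_t\Psi\,\partial_{r_*}\Psi .$$

This holds at every radius. For outgoing waves it tends to the standard mass-loss formula [8]. The mass function of [1] differs from $\hat m$ by a local quadratic expression. The growing terms met there are the time derivative of that expression, and no assumption about wave packets is needed to remove them. On the horizon $\partial_v\hat m=\epsilon^2\sum\Psi_{,v}^2$, so the area of the marginally trapped spheres of the effective metric grows at the rate $32\pi M\epsilon^2\sum\Psi_{,v}^2$.

As a check, take $M=0$ and the static quadrupole $\Phi=\epsilon\varrho^2Y$. Apart from nonspherical second-order terms, the vacuum metric is

$$-e^{2\Phi}dt^2+e^{-2\Phi}\big[(1+2\epsilon^2\varrho^4)\,d\varrho^2+\varrho^2d\Omega^2\big].$$

Reading off the variables (6) gives $Z=-r^3$, $\rho=-r^3$, $m=-3\epsilon^2r^5$ and $\psi=\tfrac{15}2\epsilon^2r^4$. Eqs. (18) and (19) give $q=\tfrac{13}4r^5$ and $J^r=-\tfrac{55}8r^4$. Hence $\hat m=\tfrac14\epsilon^2r^5$ and $\hat\psi=\tfrac58\epsilon^2r^4$. Both agree with (21), where $\Psi^2=r^6/6$ and $N_0=6$. Without the $N_0$ term, (21) would give $\tfrac38$ in place of $\tfrac58$.

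## 6 Energy conditions

The null, weak and strong energy conditions are preserved under sums, so we can work with one mode at a time. From now on $m=M$ in all coefficients.

### A family of representatives

Given functions $A(r)$ and $B(r)$, define $H$ by (16), and set

$$N=B-2A+A^2+rA',\qquad W=H-Bf=r^2V-A-fN.\tag{22}$$

Consider the tensor

$$\tau_{ab}[A,B]=D_a\Psi D_b\Psi-\tfrac12\gamma_{ab}\Big[(D\Psi)^2+\frac{H\Psi^2}{r^2}\Big]+B\frac{\Psi^2}{r^2}\,r_ar_b.\tag{23}$$

The tensor (20) is $\tau[0,N_0]$. The components of (23) that enter (4) are

$$\tau^r{}_v=\Psi_{,v}(\Psi_{,v}+fD_r\Psi),\qquad -\tau^v{}_v=\tfrac12f(D_r\Psi)^2+\frac{H\Psi^2}{2r^2},\qquad \tau_{rr}=(D_r\Psi)^2+\frac{B\Psi^2}{r^2}.$$

Comparison with (21) shows that the further shift

$$q=-\frac{Af\Psi^2}{2r},\qquad J=-\frac{A\Psi^2}{r^2}\,n$$

turns (20) into the tensor (23) with $N=N_0$.

There is one more freedom that we need. Let $t_{ab}$ be (20) without its last term. The wave equation and $\nabla_a\nabla_br=\tfrac12f'\gamma_{ab}$ give

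$$\nabla_a(2t^{ab}r_b)=-(fV)'\Psi^2 .$$

Adding $-2\kappa\,t^{ab}r_b$ to $J^a$, with $\kappa$ constant, therefore changes only $B$. We conclude that (23) is a local representative whenever $A$ is smooth for $r\ge2M$ and

$$N=N_0+\kappa\,r^3(fV)'.\tag{24}$$

The wave equation can be written as $\nabla^aD_a\Psi+(A/r)\,r^aD_a\Psi=H\Psi/r^2$. Taking the divergence of (23) and using (4), we find

$$2\mathcal P=-A(D\Psi)^2+\frac{2B}r\,\Psi\,r^aD_a\Psi+(S+ABf)\frac{\Psi^2}{r^2},\tag{25}$$

where

$$S=(1-A)W-\tfrac12rW'+\tfrac12rfB'+B(1-2f).\tag{26}$$

### A criterion

For $r>2M$, let $e_0,e_1$ be the static orthonormal frame. Let $D_0,D_1$ be the components of $D\Psi$ in it, and put $y=\Psi/r$ and $z=\sqrt f\,y$. On the null vectors $e_\pm=e_0\pm e_1$,

$$\tau_{\pm\pm}=(D_0\pm D_1)^2+Bz^2,\qquad \tau_{+-}=Wy^2.\tag{27}$$

Suppose $B\ge0$, and define the complex number

$$\zeta=(D_1+i\sqrt B\,z)^2-D_0^2 .$$

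Factoring the difference of squares gives $\tau_{++}\tau_{--}=|\zeta|^2$. Every unit timelike vector $u$ in the orbit space is a boost of $\pm e_0$, and so

$$\inf_u\tau(u,u)=\tfrac12\big(|\zeta|+Wy^2\big).\tag{28}$$

In the same notation, (25) becomes

$$2\mathcal P=-A\,\mathrm{Re}\,\zeta+\sqrt B\,\mathrm{Im}\,\zeta+Sy^2.\tag{29}$$

Now assume that

$$B\ge0,\qquad A^2+B\le1,\qquad W\ge0,\qquad S\ge0.\tag{30}$$

Then $|\zeta|+2\mathcal P\ge0$ by the Cauchy-Schwarz inequality.

Up to scale and limits, a causal vector is $X=u+X_\perp$, with $X_\perp$ tangent to the sphere and $s=|X_\perp|^2\in[0,1]$. The four-dimensional trace is $4\pi r^2T^\lambda{}_\lambda=2\mathcal P-Wy^2$. Hence

$$4\pi r^2\,T(X,X)=\tau(u,u)+s\mathcal P\ \ge\ \tfrac12\big(|\zeta|+2s\mathcal P+Wy^2\big)\ \ge\ 0,$$

$$4\pi r^2\big(T-\tfrac12T^\lambda{}_\lambda\,g\big)(X,X)\ \ge\ \tfrac12\big(|\zeta|+2\mathcal P+sWy^2\big)\ \ge\ 0 .$$

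These are the weak and strong conditions, and they include the null condition. By (27), we also have $\tau(u,u')\ge0$ for any two future causal *radial* vectors. It remains to satisfy (24) and (30).

### Odd parity

Take $A=-1$ and $\kappa=0$. Then $B=0$, $W=\mu$ and $S=2\mu$, so (30) holds.

### Even parity

Let $A_0=1-2\mu\nu/\Lambda^2$. It satisfies

$$\Big(\frac{A_0}{r^2}\Big)'=\frac{N_0-1}{r^3}.\tag{31}$$

Choose $\kappa=9/(\mu\nu)$ and

$$A=A_0+\kappa\,r^2fV=1-\frac{2\mu}\Lambda+\frac{\Lambda(\nu-\Lambda)}{\mu\nu},\qquad B=1-A^2.\tag{32}$$

Then $N=1+r^3(A/r^2)'$, and (24) follows from (31). Explicitly,

$$N=\frac{2\mu}\Lambda+\frac{2\mu^2}{\Lambda^2}+\frac{\Lambda(4\Lambda-3\nu-2\mu)}{\mu\nu}.$$

Put $x=6M/r\in(0,3]$, so that $\Lambda=\mu+x$, $f=1-x/3$ and $r\partial_r=-x\partial_x$. The poles in $\Lambda$ cancel in (22), leaving

$$W=\mu+\frac{\mu(1-x)(3-x)+x\big(6-6x+\tfrac43x^2\big)}{\mu\nu}.$$

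For $\mu\ge4$ we have four estimates.

(i) Since $\mu\le\Lambda\le\nu$, we have $0\le\Lambda(\nu-\Lambda)\le3\mu$. Thus $A\ge-1$ and $1-A\ge(2\mu-3)/\nu\ge5/7$. In particular $0\le B\le1$, and $B(1-2f)\ge-1$.

(ii) We have $(1-x)(3-x)\ge-1$ and $6-6x+\tfrac43x^2\ge-\tfrac34$. Hence

$$W\ge\mu-\frac{\mu+9/4}{\mu\nu}\ge\frac{15}4 .$$

(iii) We have $\mu\nu\,x\,\partial_xW=\mu x(2x-4)+x(6-12x+4x^2)\ge-2\mu-9$. Hence $-\tfrac12rW'\ge-17/56$.

(iv) The derivative $\partial_xA=2\mu/\Lambda^2-(2\Lambda-\nu)/(\mu\nu)$ is a difference of two numbers in $(0,\tfrac12]$. Also $xf\le\tfrac34$. Hence $\tfrac12rfB'=xfA\,\partial_xA\ge-\tfrac38$.

Inserting these in (26),

$$S\ \ge\ \frac57\cdot\frac{15}4-\frac{17}{56}-\frac38-1=1 .$$

So (30) holds for every $\ell\ge2$. The tensor is smooth in $(v,r)$, and the inequalities extend to the future horizon by continuity.

**Result II.** *Take the sum over modes of (23) and (25), with $A=-1$, $B=0$ for odd modes and with (32) for even modes. This is a conserved, gauge-invariant local representative of the EEMT. For every vacuum perturbation it obeys the null, weak and strong energy conditions at every point with $r\ge2M$. The energy flux seen by any radially moving observer is causal and future directed.*

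By (4), the mass $\hat m$ of this representative is nondecreasing along every outward spacelike or null direction in the exterior. Its redshift function $\hat\psi$ is nondecreasing in $r$ at fixed $v$.

## 7 The dominant energy condition and the trace

The short-wave tensor is traceless, and one may ask whether a better choice of $Q$ would restore this property or give the full dominant energy condition. To answer this we must consider all local representatives, including those with many derivatives. We restrict attention to perturbations with a single mode $\Psi$.

### A sum rule

Suppose that $\mathcal G(r)\Psi^2=\mathrm{div}J$ for all solutions, where $J$ is local and quadratic on $r>2M$. We claim that

$$\int_{2M}^\infty\mathcal G\,dr=0.\tag{33}$$

Let $\mathcal V=fV$, and let $\partial$ denote $d/dr_*$. Take $\Psi=\xi(r_*)\cos\omega t$, with $\partial^2\xi=(\mathcal V-\omega^2)\xi$. Averaging the assumed identity over time gives

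$$f\mathcal G\,\xi^2=\partial\big[s_0\,\xi^2+s_1\,\xi\,\partial\xi+s_2(\partial\xi)^2\big],$$

where the $s_i$ are polynomials in $\omega^2$ with $r$-dependent coefficients.

The values of $\xi$ and $\partial\xi$ at a point are arbitrary, so we may compare coefficients. This gives $s_1=-\partial s_2$ and $s_0=\tfrac12\partial^2s_2-(\mathcal V-\omega^2)s_2$. It also gives

$$f\mathcal G=\mathcal Ds_2+2\omega^2\partial s_2,\qquad \mathcal D=\tfrac12\partial^3-2\mathcal V\partial-(\partial\mathcal V).$$

Write $s_2=\sum_{j=0}^db_j\,\omega^{2j}$. Then $b_d$ is constant, and

$$2\,\partial b_{j-1}=-\mathcal Db_j\quad(1\le j\le d),\qquad f\mathcal G=\mathcal Db_0 .$$

Define $b_{-1}$ by the same recursion, so that $f\mathcal G=-2\,\partial b_{-1}$.

This is the Lenard recursion of the Korteweg-de Vries hierarchy, whose role in black hole perturbation theory is discussed in [17]. By a theorem of Gel'fand and Dikii [16], every term of this recursion, started from a constant, is a polynomial with constant coefficients in $\mathcal V$ and its derivatives. These all vanish as $r_*\to\pm\infty$. So $b_{-1}$ has the same limit at both ends, which proves (33).

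One consequence is that the radial pressure in (20) cannot be dropped. A redefinition that removed it and changed nothing else in $\tau_{ab}$ would have $q=0$ and $\mathrm{div}J=-N_0\Psi^2/r^3$. This contradicts (33), because $N_0>0$.

### Representatives obeying the weak energy condition

Let a local representative obey the weak condition for $r>2M$. It is obtained from (20) by some shift $(q,J)$.

In the null coordinates $t\pm r_*$, mixed derivatives of $\Psi$ are fixed by the wave equation. The unmixed derivatives can be prescribed freely at a point. Define the *order* of a quadratic expression to be that of the highest unmixed derivative it contains.

If an expression has order $j\ge1$, then its $r_*$-derivative is affine in the derivatives of order $j+1$, with nonzero slope at some radius. It is therefore unbounded below there, even after any terms of order at most $j$ are added.

The static energy density $\tau_{00}$ equals that of (20), which has order one, plus $f^{-1}\partial_{r_*}q$. Since $\tau_{00}\ge0$, $q$ must have order zero. We can thus write $q=-Af\Psi^2/2r$, which defines $A(r)$ for $r>2M$.

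Subtract the tensor (23) with this $A$ and with $N=N_0$. The remainder has $q=0$. By (4) it has the form $\Theta\,r_ar_b$, with $\Theta=r\,\mathrm{div}J'$ for some local $J'$. It leaves $\tau_{00}$ unchanged, and it changes $\mathcal P$ by

$$\frac r{2f}\,\partial_{r_*}(f\Theta)+\frac r4f'\Theta .$$

The null condition in a tangential direction requires $\tau_{00}+\mathcal P\ge0$. So $\Theta$ also has order zero.

The representative is therefore of the form (23), with $\Theta=(N-N_0)\Psi^2/r^2$. The sum rule gives

$$\int_{2M}^\infty\frac{N-N_0}{r^3}\,dr=0.\tag{34}$$

We next bound $A$ and $B$. Setting $D_0=-D_1$ in (27) shows that $B\ge0$. By (28) and (29), the null condition requires

$$|\zeta|-A\,\mathrm{Re}\,\zeta+\sqrt B\,\mathrm{Im}\,\zeta+(W+S)y^2\ge0 .$$

If $B>0$, fix $y\neq0$. For large $\lambda$ there are real $D_0,D_1$ with $\zeta=\lambda(A-i\sqrt B)$. Letting $\lambda\to\infty$ gives $A^2+B\le1$. If $B=0$, the same bound follows by taking $y=0$.

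In particular $A$ is bounded. The smooth coefficient $-Af/2r$ of $q$ then vanishes at $r=2M$, so $A$ is smooth up to the horizon. So is $B$, because $\tau_{rr}$ is smooth.

Eq. (22) can be written as $(A/r^2)'=(N-A^2-B)/r^3$. Integrate it from the horizon to infinity, using (34) and (31). The latter also holds for odd modes, with $A_0=-1$. We find

$$A(2M)=A_0(2M)-4M^2\int_{2M}^\infty\frac{1-A^2-B}{r^3}\,dr\ \le\ \begin{cases}-1&\text{(odd)},\\[2pt] -(\mu-3)/\nu&\text{(even)}.\end{cases}\tag{35}$$

Thus $A(2M)<0$ for every mode. At a point where $\Psi=0$, the trace $2\mathcal P-Wy^2$ equals $-A(\nabla\Psi)^2$. It cannot vanish identically near the horizon.

For an odd mode, (35) and $A^2+B\le1$ force

$$A(2M)=-1,\qquad B(2M)=0,\qquad A'(2M)\ge0 .$$

At $r=2M$, Eq. (22) then gives $N=3+rA'$, $W=\mu$ and $rW'=-2rA'$.

Choose data with $D_0=D_1=0$ and $y=1$ at a radius close to $2M$. For these data

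$$2(\tau_{00}-\mathcal P)=H-S-ABf\ \longrightarrow\ W-S=-\mu-2MA'(2M)<0\qquad(r\to2M).$$

The tangential pressure exceeds the energy density, which the dominant condition forbids.

**Result III.** *Let a local representative of the EEMT obey the weak energy condition in $r>2M$ for all perturbations in a given mode with $\ell\ge2$. Then it is not traceless. If the mode is odd, it violates the dominant energy condition near the horizon for some perturbation. In particular, no local representative obeys the dominant energy condition for all perturbations.*

There is no conflict with [2,3], where one averages over many wavelengths.

## 8 Conclusions

At second order, the spherical back reaction of gravitational radiation on a Schwarzschild black hole is exactly that of the gauge-invariant source (20). The divergences of the Regge-Wheeler gauge are absorbed by the explicit redefinitions (18) and (19). A further redefinition makes the source obey the null, weak and strong energy conditions down to the horizon, at any wavelength. No local redefinition gives the dominant condition, or makes a source obeying the weak condition traceless.

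These statements concern the monopole at order $\epsilon^2$, and the horizon discussed in Section 5 is that of the effective metric. We do not claim that the representative of Result II is unique. We have also not decided whether the even modes, taken alone, admit a representative obeying the dominant condition.
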